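\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\dlam}{\ensuremath{\partial\lambda}}
\newcommand{\dzlam}{\ensuremath{\partial_0\lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sL}{\mathbb{L}}
\newcommand{\sM}{\mathbb{M}}
\newcommand{\sN}{\mathbb{N}}
\newcommand{\sV}{\mathbb{V}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\gto}{\bar\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}{\mathbin{::}}
\newcommand{\msto}{\twoheadrightarrow}
\newcommand{\conv}{{\downarrow}}
\newcommand{\hole}[1]{\llparenthesis #1\rrparenthesis}
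\newcommand{\Int}[1]{\llbracket #1\rrbracket}
\newcommand{\ser}[1]{\lVert #1\rVert}
\newcommand{\lsubst}[2]{\langle #2/#1\rangle}
\newcommand{\subst}[2]{\{#2/#1\}}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\size}{size}

\begin{document}

\title[Full Abstraction through Power Series]{Full Abstraction for the Resource
Lambda Calculus with Tests, through Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucciarelli, Carraro, Ehrhard and Manzonetto proved that the relational model
$\cD$ is inequationally fully abstract for the resource lambda calculus with
tests. They first treat a strongly normalizing fragment and then lift the result
by Taylor expansion. We give a direct proof. We write the interpretation of an
expression as a power series with Boolean coefficients and one extra
indeterminate $t$. Ordinary substitution is then a homomorphism, linear
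substitution is a derivation, and contracting a redex removes a factor $t$ or
$t^2$. This identity yields both soundness and adequacy, with no use of Taylor
expansion, confluence, strong normalization or typing derivations. We also
recover full abstraction for the two promotion-free fragments.
\end{abstract}

\maketitle

\section{Introduction}

A function of the ordinary $\lambda$-calculus may copy or discard its argument,
and the syntax does not say how often the argument will be used. The relational
semantics does say so: each of its points lists, with multiplicities, the uses
that a program makes of its inputs. Such a list is a monomial. In this paper we
compute with these monomials, and reduce a full abstraction theorem to little
more than the product rule for derivatives.

\medskip
\textbf{Resource Lambda Calculi.}
In the calculi that descend from Boudol's \cite{Boudol}, a function is applied
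to a bag of arguments, only some of which may be copied. Ehrhard and Regnier
\cite{ER} showed that supplying an argument to be used exactly once is a form of
differentiation. The \emph{\dlam-calculus with tests} of Bucciarelli, Carraro,
Ehrhard and Manzonetto \cite{BCEM} has both linear and reusable arguments. In
the line of \cite{BCL}, it also has a mechanism for testing convergence, and
programs are compared by the tests they pass.

\medskip
\textbf{Full Abstraction.}
The main theorem of \cite{BCEM} states that this comparison coincides with
inclusion of interpretations in the relational model $\cD$ of \cite{BEM}. It
rests on two facts. The first is \emph{definability}: each point of $\cD$ is
recognized by a test-context. This is a short induction, and we keep the
contexts of \cite{BCEM} unchanged. The second is \emph{adequacy}: a closed test
converges exactly when its interpretation is non-empty.

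Most of the work lies in adequacy. In \cite{BCEM} it is first obtained for the
promotion-free fragment, from two semantic substitution lemmas and strong
normalization. It is then transferred to the whole calculus. The transfer uses
the validity of the Taylor formula in $\cD$ (adapted from \cite{Manzonetto}),
two more substitution lemmas for Taylor expansion, the completeness of head
reduction in the fragment (through confluence), and a simulation between head
reductions.

There is another known route to results of this kind. De Carvalho \cite{dC}
reads the relational semantics as a non-idempotent intersection type system and
bounds evaluation by the size of typing derivations. Pagani and Ronchi Della
Rocca \cite{PR} use such an argument for the resource calculus without tests,
and typing rules for tests can be found in \cite{Breuvart}. On this route one
has to split and reassemble derivations along each kind of substitution, for
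reduction and for expansion, while keeping track of their sizes.

\medskip
\textbf{Contributions.}
We borrow the idea of counting from \cite{dC,PR}, but we count with an
indeterminate $t$ and dispense with derivations of types. Substitutions become
operators on series for which $t$ is a constant, so the counting needs no
bookkeeping. One short induction (Lemma~\ref{lem:subst}) leads to the identity
\[
  \ser{\text{redex}}=t^c\,\ser{\text{contractum}},\qquad c\in\{1,2\}.
\]
Setting $t=1$ shows that a convergent test has a non-empty interpretation.
Induction on the exponent of $t$ shows the converse.

The tools are not new. The reading of terms as power series goes back to Girard
\cite{Girard}; see \cite{DFP} for a recent use. Scalars count reduction steps in
the weighted relational models of typed calculi \cite{LMMP}, and derivatives
over commutative idempotent semirings appear in \cite{HK}. Our contribution is
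to show that, put together in the untyped model, they replace the whole transfer
described above.

Section~\ref{sec:calculus} recalls the calculus. Section~\ref{sec:semantics}
recalls the model and proves the identity, and Section~\ref{sec:FA} derives the
main theorem. Section~\ref{sec:fragments}, which the main theorem does not need,
proves the two other full abstraction theorems of \cite{BCEM}. No result from
the literature is assumed in any proof.

\section{The \texorpdfstring{\dlam}{Resource}-Calculus with Tests}
\label{sec:calculus}

The definitions in this section are those of \cite[Sections 3 and 7]{BCEM}.

\subsection{Syntax}
An \emph{expression} $A$ is a term, a bag or a test:
\[
\begin{array}{rcl@{\qquad}l}
M,N,L,H&::=&x\ \mid\ \lambda x.M\ \mid\ MP\ \mid\ \gto(V)&\text{terms}\\
P,Q&::=&[L_1,\dots,L_k,\sN^!]&\text{bags}\\
V,W&::=&\tau[L_1,\dots,L_k]&\text{tests}
\end{array}
\]
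Here $k\ge0$, the order of the $L_i$ is irrelevant, and bound variables may be
renamed. The letters $\sA,\sM,\sN,\sV,\dots$ denote finite sums of expressions
of one sort. Addition is idempotent, so a sum is a finite set, and $0$ is the
empty sum. The $L_i$ in a bag are its \emph{linear} resources and $\sN$ is its
\emph{promoted} resource. We abbreviate $[L_1,\dots,L_k,0^!]$ to
$[L_1,\dots,L_k]$. We write $\eps$ for $\tau[\,]$, and $V\mid W$ for the
multiset union of two tests, called their \emph{parallel composition}.

The constructors are extended to sums by multilinearity, in every position
except the promoted one. For instance $(M+N)P=MP+NP$ and $\tau[0,L]=0$, whereas
$[(M+N)^!]$ is a single bag.

\subsection{Substitutions}
The \emph{ordinary substitution} $A\subst{x}{\sN}$ replaces every free
occurrence of $x$ by $\sN$, avoiding capture. The \emph{linear substitution}
$A\lsubst{x}{N}$ is given by the following clauses, in which we abbreviate it to
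$A'$, take $y\neq x$, and choose bound variables fresh:
\begin{gather*}
x'=N,\qquad y'=0,\qquad(\lambda y.M)'=\lambda y.M',\qquad(MP)'=M'P+MP',\\
\gto(V)'=\gto(V'),\qquad
\tau[L_1,\dots,L_k]'=\textstyle\sum_i\tau[L_1,\dots,L_i',\dots,L_k],\\
{[L_1,\dots,L_k,\sM^!]}'=\textstyle\sum_i[L_1,\dots,L_i',\dots,L_k,\sM^!]
  +[L_1,\dots,L_k,\sM',\sM^!].
\end{gather*}
Both operations act on a sum $\sA$ summand by summand.

\subsection{The Operational Semantics}
There are four rules, each rewriting a \emph{redex} to its \emph{contractum}. In
the first two, $P=[L_1,\dots,L_k,\sN^!]$, and in $(\beta)$ the variable $x$ is
not free in $P$.
\[
\begin{array}{l@{\qquad}rcl}
(\beta)&(\lambda x.M)P&\to&M\lsubst{x}{L_1}\cdots\lsubst{x}{L_k}\subst{x}{\sN}\\[2pt]
(\gto)&\gto(V)P&\to&\gto(V)\text{ if $k=0$, and $0$ otherwise}\\[2pt]
(\tau)&\tau[\lambda x.M]\mid W&\to&\tau[M\subst{x}{0}]\mid W\\[2pt]
(\gamma)&\tau[\gto(V)]\mid W&\to&V\mid W
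\end{array}
\]
The reduction $\to$ on sums is the closure of these rules under addition and all
constructors, promotion included. Its reflexive and transitive closure is
written $\msto$.

A \emph{test-context} $C\hole{\cdot}$ is a test with one hole in the place of a
term. Filling the hole may capture variables, and $C$ \emph{closes} $M$ if
$C\hole{M}$ is closed. Term-contexts are defined likewise.

\begin{defi}
A test $V$ \emph{converges}, written $V\conv$, if $V\msto\eps+\sV$ for some
$\sV$. We write $M\sqsubseteq N$ if $C\hole{M}\conv$ implies $C\hole{N}\conv$
for every test-context $C$ closing $M$ and $N$.
\end{defi}

\begin{rem}\label{rem:head}
A closed test $V\neq\eps$ can be written $\tau[HP_1\cdots P_j]\mid W$ where $H$
is not an application. Being closed, $H$ is an abstraction or starts with
$\gto$. So $V$ is a redex if $j=0$, and $HP_1$ is a redex if $j>0$. Contracting
this redex gives a sum of closed tests. We call this a \emph{head step}.
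\end{rem}

\section{The Relational Semantics}\label{sec:semantics}

\subsection{The Model}
Let $D_0=\emptyset$, and let $D_{n+1}$ be the set of infinite sequences of
finite multisets over $D_n$, all but finitely many of them empty. Put
$\cD=\bigcup_nD_n$. We use $\alpha,\beta,\gamma$ for elements of $\cD$ and $a,b$
for finite multisets over $\cD$. Prefixing $a$ to the sequence $\alpha$ gives an
element $a\at\alpha$, and every element of $\cD$ has exactly one such
decomposition. The sequence of empty multisets is written $*$, so that
$*=[\,]\at*$.

The interpretation $\Int{A}_{\vec x}$ of \cite{BCEM} is relative to a list
$\vec x=x_1,\dots,x_n$ of distinct variables containing the free variables of
$A$. Below, $\vec a$ ranges over $n$-tuples of multisets, and $\uplus$ is
componentwise multiset union.
\begin{align*}
\Int{x_i}_{\vec x}&=\{(\vec a,\alpha):a_i=[\alpha],\ a_j=[\,]\text{ for }j\neq i\}\\
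\Int{\lambda y.M}_{\vec x}&=\{(\vec a,b\at\alpha):((\vec a,b),\alpha)\in\Int{M}_{\vec x,y}\}\\
\Int{MP}_{\vec x}&=\{(\vec a_1\uplus\vec a_2,\alpha):\exists b\
   (\vec a_1,b\at\alpha)\in\Int{M}_{\vec x},\ (\vec a_2,b)\in\Int{P}_{\vec x}\}\\
\Int{\gto(V)}_{\vec x}&=\{(\vec a,*):\vec a\in\Int{V}_{\vec x}\}\\
\Int{\tau[L_1,\dots,L_k]}_{\vec x}&=\{\vec a_1\uplus\dots\uplus\vec a_k:
   (\vec a_i,*)\in\Int{L_i}_{\vec x}\text{ for all }i\}\\
\Int{[L_1,\dots,L_k,\sN^!]}_{\vec x}&=
   \{(\vec a_1\uplus\dots\uplus\vec a_m,[\beta_1,\dots,\beta_m]):m\ge k,\\
 &\qquad(\vec a_i,\beta_i)\in\Int{L_i}_{\vec x}\text{ for }i\le k,\
   (\vec a_i,\beta_i)\in\Int{\sN}_{\vec x}\text{ for }i>k\}
\end{align*}
A sum is interpreted by a union. For a closed term $M$ we regard $\Int{M}$ as a
subset of $\cD$.

\subsection{Interpreting Expressions as Series}
Take a commuting indeterminate $x_\alpha$ for each variable $x$ and each
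$\alpha\in\cD$, and one more indeterminate $t$. A \emph{series} is a possibly
infinite set of monomials in these indeterminates, written as a sum. Thus
addition is union, arbitrary sums exist, and the product
$fg=\{\mu\nu:\mu\in f,\ \nu\in g\}$ distributes over them.

For $a=[\beta_1,\dots,\beta_m]$ put $x^a=x_{\beta_1}\cdots x_{\beta_m}$. A
series is \emph{$x$-free} if no $x_\beta$ occurs in it. Each series $f$ can be
written in exactly one way as
\[
  f=\textstyle\sum_a\coef(x^a,f)\,x^a
\]
with $x$-free coefficients $\coef(x^a,f)$. We let $\delta_{u,v}$ be $1$ if $u=v$
and $0$ otherwise.

\begin{defi}\label{def:series}
The series $\ser{M}_\alpha$, $\ser{P}_a$ and $\ser{V}$ are defined by
\begin{gather*}
\ser{x}_\alpha=x_\alpha,\qquad
\ser{\lambda x.M}_{a\at\alpha}=t\coef(x^a,\ser{M}_\alpha),\qquad
\ser{MP}_\alpha=t\sum_a\ser{M}_{a\at\alpha}\ser{P}_a,\\
\ser{\gto(V)}_\alpha=t\,\delta_{\alpha,*}\ser{V},\qquad
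\ser{\tau[L_1,\dots,L_k]}=\prod_i\ser{L_i}_*,\\
\ser{[L_1,\dots,L_k,\sN^!]}_a=\sum_{(\beta_1,\dots,\beta_m)}\
  \prod_{i\le k}\ser{L_i}_{\beta_i}\prod_{k<i\le m}\ser{\sN}_{\beta_i}.
\end{gather*}
The last sum ranges over all enumerations of $a$, and is $0$ if $a$ has fewer
than $k$ elements. The series of a sum is the sum of the series. When we omit
the index $\alpha$ or $a$ from an equation, it is meant for every index.
\end{defi}

By distributivity, these clauses remain true when the constructors are applied
to sums. If $x$ is not free in $A$ then $\ser{A}$ is $x$-free. Note also that
$\ser{\eps}=1$ and $\ser{V\mid W}=\ser{V}\ser{W}$.

Setting $t=1$ commutes with sums, products and $\coef$, and sends no non-zero
series to $0$. We write $f\simeq g$ if $f$ and $g$ become equal when $t=1$.

\begin{rem}\label{rem:dictionary}
Identify $\vec a$ with the monomial $x_1^{a_1}\cdots x_n^{a_n}$. Then $\uplus$
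is multiplication, unions and existential quantifiers are sums, and fixing the
last component of $(\vec a,b)$ is taking $\coef(y^b,-)$. So for $t=1$,
Definition~\ref{def:series} is the definition of $\Int{-}_{\vec x}$, clause by
clause:
\[
 (\vec a,\alpha)\in\Int{M}_{\vec x}\iff
 t^dx_1^{a_1}\cdots x_n^{a_n}\in\ser{M}_\alpha\text{ for some }d,
\]
and likewise for bags, tests and sums. In particular, whether
$\Int{\sA}_{\vec x}\subseteq\Int{\sB}_{\vec x}$ holds does not depend on
$\vec x$. Since every clause is monotone, such an inclusion is preserved by
addition and by all constructors. We refer to this as \emph{monotonicity}.
\end{rem}

\subsection{Substitution and Reduction}
Fix a variable $x$. For a sum of terms $\sN$ and a term $N$, define operators
$\sigma_{\sN}$ and $\partial_N$ on series by requiring that they preserve
arbitrary sums and that, for each $x$-free monomial $\mu$,
\[
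 \sigma_{\sN}(\mu\,x_{\beta_1}\cdots x_{\beta_m})=\mu\prod_i\ser{\sN}_{\beta_i},
 \qquad
 \partial_N(\mu\,x_{\beta_1}\cdots x_{\beta_m})
   =\mu\sum_i\ser{N}_{\beta_i}\prod_{j\neq i}x_{\beta_j}.
\]
Both commute with multiplication by $x$-free series, and in particular by $t$.
Moreover
\begin{equation}\label{eq:product}
 \sigma_{\sN}(fg)=(\sigma_{\sN}f)(\sigma_{\sN}g),\qquad
 \partial_N(fg)=(\partial_Nf)\,g+f\,(\partial_Ng).
\end{equation}
These properties are clear on monomials and extend to series by distributivity.

\begin{lem}[Substitution Lemma]\label{lem:subst}
$\ser{\sA\subst{x}{\sN}}=\sigma_{\sN}\ser{\sA}$ and
$\ser{\sA\lsubst{x}{N}}=\partial_N\ser{\sA}$.
\end{lem}

\begin{proof}
By structural induction. Sums are handled by additivity, and variables by the
definition of the operators. For $\lambda y.M$ with $y$ fresh, both operators
commute with multiplication by $y^a$ and send $y$-free series to $y$-free
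series. Hence they commute with $\coef(y^a,-)$.

The other clauses of Definition~\ref{def:series} are sums of products. By
\eqref{eq:product}, $\sigma_{\sN}$ acts on all the factors of a product, just as
$\subst{x}{\sN}$ acts on all immediate subexpressions. Likewise $\partial_N$
acts on one factor at a time, just as $\lsubst{x}{N}$ does. This accounts for
everything except the action of $\partial_N$ on the factors
$\ser{\sM}_{\beta_i}$, $i>k$, of $\ser{[L_1,\dots,L_k,\sM^!]}_a$. Since we sum
over all enumerations of $a$, every such position $i$ contributes the same
series. By idempotency the total is the contribution of $i=k+1$, which is
$\ser{[L_1,\dots,L_k,\sM\lsubst{x}{N},\sM^!]}_a$, as required. If $a$ has at
most $k$ elements, there is no such position and the latter series is $0$.
\end{proof}

The next identity is all that we need to know about the reduction rules.

\begin{prop}\label{prop:redex}
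If $A$ is a redex with contractum $\sB$, then $\ser{A}=t^c\ser{\sB}$, where
$c=2$ for $(\beta)$ and $c=1$ for the other rules.
\end{prop}

\begin{proof}
Let $P=[L_1,\dots,L_k,\sN^!]$.

$(\beta)$ Put $\Phi=\sigma_{\sN}\partial_{L_k}\cdots\partial_{L_1}$. The series
$\ser{L_i}$ are $x$-free. So $\Phi$ acts on $x^a$ by choosing $k$ of its factors
$x_{\beta_1},\dots,x_{\beta_k}$ one after the other, in all possible ways,
replacing them by $\ser{L_1}_{\beta_1},\dots,\ser{L_k}_{\beta_k}$, and replacing
each remaining factor $x_\beta$ by $\ser{\sN}_\beta$. That is,
$\Phi(x^a)=\ser{P}_a$. Therefore
\[
 \ser{(\lambda x.M)P}_\alpha=t^2\sum_a\coef(x^a,\ser{M}_\alpha)\,\Phi(x^a)
 =t^2\,\Phi\ser{M}_\alpha=t^2\ser{\sB}_\alpha,
\]
where the last equality is Lemma~\ref{lem:subst}.

$(\gto)$ Since $a\at\alpha=*$ exactly when $a=[\,]$ and $\alpha=*$, we have
$\ser{\gto(V)P}_\alpha=t\,\ser{\gto(V)}_\alpha\ser{P}_{[\,]}$. Moreover
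$\ser{P}_{[\,]}=\delta_{k,0}$.

$(\tau)$ We have $\ser{\lambda x.M}_*=t\coef(x^{[\,]},\ser{M}_*)
=t\,\sigma_0\ser{M}_*=t\,\ser{M\subst{x}{0}}_*$. Multiply by $\ser{W}$.

$(\gamma)$ We have $\ser{\gto(V)}_*=t\,\ser{V}$. Multiply by $\ser{W}$.
\end{proof}

\begin{cor}[Soundness]\label{cor:sound}
If $\sA\msto\sB$ then $\Int{\sA}_{\vec x}=\Int{\sB}_{\vec x}$.
\end{cor}

\begin{proof}
Set $t=1$ in Proposition~\ref{prop:redex} and use monotonicity in both
directions.
\end{proof}

\begin{exa}
The term $\Omega=\Delta[\Delta^!]$, where $\Delta=\lambda x.x[x^!]$, is its own
contractum. Hence $\ser{\Omega}_\alpha=t^2\ser{\Omega}_\alpha$. This series has
no monomial of least degree in $t$, so it is $0$ and $\Int{\Omega}=\emptyset$.
\end{exa}

\section{Full Abstraction via Power Series}\label{sec:FA}

\subsection{Adequacy}
The reasoning used for $\Omega$ applies to every closed test.

\begin{prop}\label{prop:adequacy}
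A closed test $V$ converges if and only if $\ser{V}\neq0$, that is, if and only
if $\Int{V}\neq\emptyset$.
\end{prop}

\begin{proof}
$(\Rightarrow)$ If $V\msto\eps+\sV$ then
$\Int{V}\supseteq\Int{\eps}\neq\emptyset$ by soundness.

$(\Leftarrow)$ As $V$ is closed, $\ser{V}$ contains a monomial $t^d$. We argue
by induction on $d$. If $V=\eps$ we are done. Otherwise there is a head step
$V\to\sV$ (Remark~\ref{rem:head}). Proposition~\ref{prop:redex} gives
$\ser{V}=t^c\ser{\sV}$ with $c\ge1$, because a factor common to all the series
$\ser{M}_\alpha$ can be pulled out of $\ser{MP}$ and of $\ser{\tau[M]\mid W}$.
So $t^{d-c}\in\ser{V_1}$ for some summand $V_1$ of $\sV$. By the induction
hypothesis $V_1$ converges, and hence so does $V$.
\end{proof}

\subsection{Separating Test-Contexts}
The following construction and lemma are due to \cite[Section 5]{BCEM}. We
include a proof in our notation.

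\begin{defi}
Let $\alpha=a_1\at\cdots\at a_r\at*$ with $r$ minimal. Define a test-context
$\alpha^+$ and a closed term $\alpha^-$ by
\[
 \alpha^+\hole{\cdot}=\tau[\hole{\cdot}\,a_1^-\cdots a_r^-],\qquad
 \alpha^-=\lambda x_1\dots x_r.\gto(V_\alpha).
\]
Here $[\beta_1,\dots,\beta_k]^-=[\beta_1^-,\dots,\beta_k^-]$, and $V_\alpha$ is
the parallel composition of the tests $\beta^+\hole{x_i}$ for $1\le i\le r$ and
$\beta\in a_i$, counted with multiplicity. The recursion is on the least $n$
such that $\alpha\in D_n$.
\end{defi}

\begin{lem}\label{lem:def}
$\ser{\alpha^+\hole{M}}\simeq\ser{M}_\alpha$ for every term $M$, and
$\ser{\alpha^-}_\gamma\simeq\delta_{\alpha,\gamma}$ for every $\gamma$.
\end{lem}

\begin{proof}
By induction, both claims hold for the elements of the $a_i$. The second one
gives $\ser{a_i^-}_b\simeq\delta_{a_i,b}$, so that
$\ser{Na_i^-}_\gamma\simeq\ser{N}_{a_i\at\gamma}$ for every $N$. Using this $r$
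times, we get $\ser{Ma_1^-\cdots a_r^-}_*\simeq\ser{M}_\alpha$. The first one
gives $\ser{V_\alpha}\simeq x_1^{a_1}\cdots x_r^{a_r}$. Writing
$\gamma=b_1\at\cdots\at b_r\at\gamma_0$, we get
$\ser{\alpha^-}_\gamma\simeq
\delta_{a_1,b_1}\cdots\delta_{a_r,b_r}\delta_{\gamma_0,*}=\delta_{\alpha,\gamma}$.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
$\cD$ is inequationally, hence equationally, fully abstract for the
\dlam-calculus with tests: for all terms $M,N$ with free variables among
$\vec x$,
\[
  \Int{M}_{\vec x}\subseteq\Int{N}_{\vec x}\iff M\sqsubseteq N.
\]
\end{thm}

\begin{proof}
$(\Rightarrow)$ Let $C$ close $M$ and $N$. By monotonicity
$\Int{C\hole{M}}\subseteq\Int{C\hole{N}}$. So $C\hole{M}\conv$ implies
$C\hole{N}\conv$, by Proposition~\ref{prop:adequacy}.

$(\Leftarrow)$ Given $(\vec a,\alpha)$, put
$\gamma=a_1\at\cdots\at a_n\at\alpha$ and
$C\hole{\cdot}=\gamma^+\hole{\lambda\vec x.\hole{\cdot}}$. This context closes
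every term $L$ with free variables among $\vec x$. By
Proposition~\ref{prop:adequacy} and Lemma~\ref{lem:def},
\[
 C\hole{L}\conv\iff\ser{\lambda\vec x.L}_\gamma\neq0
 \iff(\vec a,\alpha)\in\Int{L}_{\vec x}.
\]
Taking $L=M$ and $L=N$ gives the inclusion.
\end{proof}

\section{Full Abstraction for the Promotion-Free Fragments}\label{sec:fragments}

An expression or a context is \emph{promotion-free} if all its bags have
promoted resource $0$. It is \emph{pure} if, in addition, it contains no test.
Both classes are closed under reduction. They form the \dzlam-calculus with
tests and the \dzlam-calculus, respectively.

Let $\size(A)$ be the number of variable occurrences, abstractions, applications
and $\gto$'s in $A$. For a promotion-free redex $(\lambda x.M)[L_1,\dots,L_k]$,
each summand of the contractum is obtained by putting the $L_i$ bijectively in
place of the occurrences of $x$. Thus nothing is duplicated, and all four rules
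replace a promotion-free redex by a sum of expressions of smaller size.

\subsection{The Fragment with Tests}
The observation used for this fragment in \cite{BCEM} is $V\msto\eps$, with no
other summand.

\begin{thm}
For promotion-free terms $M,N$, we have
$\Int{M}_{\vec x}\subseteq\Int{N}_{\vec x}$ if and only if $C\hole{M}\msto\eps$
implies $C\hole{N}\msto\eps$ for every promotion-free test-context $C$ closing
$M$ and $N$.
\end{thm}

\begin{proof}
By Remark~\ref{rem:head} and induction on size, a closed promotion-free test $V$
reduces to a sum of copies of $\eps$, that is, to $\eps$ or to $0$. By
soundness, $V\msto\eps$ if and only if $\Int{V}\neq\emptyset$. The proof of
Theorem~\ref{thm:main} now applies, since $\gamma^+$ is promotion-free.
\end{proof}

\subsection{The Fragment without Tests}
Let $\bI=\lambda x.x$. A pure term $M$ is \emph{solvable} if $D\hole{M}\msto\bI$
for some pure term-context $D$. We write $MP^{\sim q}$ for $M$ applied to $q$
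copies of $P$.

As in \cite[Section 6]{BCEM}, we imitate $\tau$ by empty bags and $\gto$ by
dummy abstractions. There, the occurrences of these operators are labelled and
each one gets its own number of bags or abstractions. A uniform choice is
enough: $n$ bags and $2n$ abstractions. For fixed $n$, let $(-)^\bullet$ be the
translation from promotion-free terms and bags to pure ones that fixes
variables, commutes with abstraction, application and the formation of bags, and
satisfies
\[
 \gto(\tau[L_1,\dots,L_k])^\bullet=
 \lambda y_1\dots y_{2n}z.\,z[L_1^\bullet[\,]^{\sim n},\dots,L_k^\bullet[\,]^{\sim n}]
 \qquad(\vec y,z\text{ fresh}).
\]
It fixes pure terms. Since each $L_i^\bullet$ occurs exactly once on the right,
it commutes with linear substitution and with $\subst{x}{0}$.

\begin{lem}\label{lem:expansion}
Let $L$ be closed and promotion-free, let $\size(L)\le q\le n$, and put
$T=L^\bullet[\,]^{\sim q}$. If $*\notin\Int{L}$ then $T\msto0$. If $*\in\Int{L}$
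then $T\vec Q\msto\bI+\sM$ for some sequence $\vec Q$ of closed pure bags and
some $\sM$.
\end{lem}

\begin{proof}
By induction on $\size(L)$. Write $L=HP_1\cdots P_j$ as in
Remark~\ref{rem:head}.

Suppose that $H$ is an abstraction, and let $\tau[L]\to\tau[\sL]$ be the head
step. Then $T\to\sL^\bullet[\,]^{\sim q}$ if $j>0$, and
$T\to\sL^\bullet[\,]^{\sim(q-1)}$ if $j=0$. The summands of $\sL$ are smaller
than $L$, so the induction hypothesis applies to them. We conclude because, by
soundness, $*\in\Int{L}$ exactly when $*$ is in the interpretation of one of
these summands.

Suppose that $H=\gto(\tau[L_1,\dots,L_k])$. Then $*\in\Int{L}$ exactly when
$P_1,\dots,P_j$ are empty and $*\in\Int{L_i}$ for all $i$. Since $j+q\le2n$,
each of the $j+q$ bags following $H^\bullet$ in $T$ meets a dummy abstraction.
If one of them is non-empty, then $T\msto0$. Otherwise
\[
 T\msto\lambda y_1\dots y_pz.\,z[T_1,\dots,T_k],\qquad
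 p=2n-j-q,\quad T_i=L_i^\bullet[\,]^{\sim n}.
\]
Apply the induction hypothesis to the $L_i$, with $q=n$. If $*\notin\Int{L_i}$
for some $i$, then $T_i\msto0$ and so $T\msto0$. If not, we have
$T_i\vec Q_i\msto\bI+\sM_i$ for every $i$. Let $\vec Q$ consist of $p$ empty
bags followed by $[\lambda u.\bI[u\vec Q_1]\cdots[u\vec Q_k]]$. Then $T\vec Q$
reduces to a sum containing $\bI[T_1\vec Q_1]\cdots[T_k\vec Q_k]$, and hence to
a sum containing $\bI$.
\end{proof}

The extra summand $\sM$ is removed as in \cite{BCEM}, by supplying identities.

\begin{lem}\label{lem:clean}
If $K$ is a closed pure term, then $K[\bI]^{\sim m}$ reduces to $\bI$ or to $0$
for all large $m$.
\end{lem}

\begin{proof}
Call \emph{weight} of $K$ the number of its applications plus the number of its
abstractions other than $\bI$, and argue by induction on the weight. The case
$K=\bI$ is clear. If $K=\lambda x.M\neq\bI$, then $K[\bI]$ reduces to $0$ or to
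$M\subst{x}{\bI}$, which has smaller weight. Otherwise
$K=(\lambda x.M)P_1\cdots P_j$ with $j>0$. Contracting $(\lambda x.M)P_1$
removes an application, duplicates nothing and leaves the other copies of $\bI$
intact, so it gives summands of smaller weight. The induction hypothesis and
idempotency conclude both cases.
\end{proof}

\begin{thm}\label{thm:pure}
For pure terms $M,N$, we have $\Int{M}_{\vec x}\subseteq\Int{N}_{\vec x}$ if and
only if the solvability of $D\hole{M}$ implies that of $D\hole{N}$ for every
pure term-context $D$ closing $M$ and $N$.
\end{thm}

\begin{proof}
For $\alpha=a_1\at\cdots\at a_r\at*$ with $r$ minimal, consider the pure context
\[
 D_{\alpha,n}\hole{\cdot}=
 \hole{\cdot}(a_1^-)^\bullet\cdots(a_r^-)^\bullet[\,]^{\sim n}.
\]
Let $K$ be closed and pure, and put $L=Ka_1^-\cdots a_r^-$. Then
$D_{\alpha,n}\hole{K}=L^\bullet[\,]^{\sim n}$. By Lemma~\ref{lem:def},
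$*\in\Int{L}$ if and only if $\alpha\in\Int{K}$. So for $n\ge\size(L)$,
Lemmas~\ref{lem:expansion} and~\ref{lem:clean} give
\begin{equation}\label{eq:pure}
 \alpha\in\Int{K}\ \Rightarrow\ D_{\alpha,n}\hole{K}\text{ is solvable},\qquad
 \alpha\notin\Int{K}\ \Rightarrow\ D_{\alpha,n}\hole{K}\msto0.
\end{equation}
In particular $K$ is solvable if $\Int{K}\neq\emptyset$. Conversely, if
$\ser{K}=0$ then $\ser{D\hole{K}}=0$ for every pure $D$, because the hole is not
promoted. Since $\Int{\bI}\neq\emptyset$, soundness then shows that $K$ is
unsolvable. Thus a closed pure term is solvable exactly when its interpretation
is non-empty.

The implication $(\Rightarrow)$ now follows from monotonicity. For
$(\Leftarrow)$, suppose that the inclusion fails, and pick
$\alpha\in\Int{\lambda\vec x.M}\setminus\Int{\lambda\vec x.N}$. For large $n$,
\eqref{eq:pure} shows that $D_{\alpha,n}\hole{\lambda\vec x.M}$ is solvable,
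whereas $D_{\alpha,n}\hole{\lambda\vec x.N}$ has an empty interpretation and is
therefore unsolvable.
\end{proof}

\section{Conclusions and Further Works}

We have reproved the three full abstraction theorems of \cite{BCEM}, starting
with the one for the whole calculus. The table compares the two proofs of that
theorem.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{.2\linewidth}|p{.42\linewidth}|p{.27\linewidth}|}
\hline
Step & In \cite{BCEM} & Here\\
\hline
Soundness &
two substitution lemmas, each proved in two directions by splitting multisets &
the product rules \eqref{eq:product}\\
\hline
Non-empty tests converge &
strong normalization and confluence of the fragment, Taylor formula in $\cD$,
two substitution lemmas for Taylor expansion, simulation of head reduction &
induction on the exponent of $t$, using the identity already proved for
soundness\\
\hline
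Definability & the terms $\alpha^-$ and contexts $\alpha^+$ & the same\\
\hline
\end{tabular}
\end{center}

Promotion needed separate attention only once, in the bag case of
Lemma~\ref{lem:subst}. It is a real obstacle only to the elimination of tests:
Breuvart \cite{Breuvart} showed that $\cD$ is not fully abstract for the
calculus with promotion and without tests, so Theorem~\ref{thm:pure} does not
extend to it.

Like \cite{BCEM}, we have worked with idempotent sums. With numerical
coefficients the clause for bags would need factorials, and the observations
would have to count successful runs. We have not studied that variant.

\begin{thebibliography}{99}

\bibitem{Boudol}
G.~Boudol.
\newblock The lambda-calculus with multiplicities.
\newblock INRIA Research Report 2025, 1993.

\bibitem{BCL}
G.~Boudol, P.-L.~Curien, and C.~Lavatelli.
\newblock A semantics for lambda calculi with resources.
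\newblock \emph{Mathematical Structures in Computer Science}, 9:437--482, 1999.

\bibitem{Breuvart}
F.~Breuvart.
\newblock On the discriminating power of tests in resource $\lambda$-calculus.
\newblock arXiv:1205.4691, 2012.

\bibitem{BCEM}
A.~Bucciarelli, A.~Carraro, T.~Ehrhard, and G.~Manzonetto.
\newblock Full abstraction for the resource lambda calculus with tests, through
Taylor expansion.
\newblock \emph{Logical Methods in Computer Science}, 8(4:3), 2012.
arXiv:1209.2890.

\bibitem{BEM}
A.~Bucciarelli, T.~Ehrhard, and G.~Manzonetto.
\newblock Not enough points is enough.
\newblock In \emph{CSL 2007}, LNCS 4646. Springer, 2007.

\bibitem{dC}
D.~de Carvalho.
\newblock Execution time of $\lambda$-terms via denotational semantics and
intersection types.
\newblock arXiv:0905.4251, 2009.

\bibitem{DFP}
U.~Dal Lago, G.~Fiorillo, and P.~Pistone.
\newblock On higher-order probabilistic verification via the weighted relational
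model of linear logic.
\newblock arXiv:2604.27986, 2026.

\bibitem{ER}
T.~Ehrhard and L.~Regnier.
\newblock The differential lambda-calculus.
\newblock \emph{Theoretical Computer Science}, 309:1--41, 2003.

\bibitem{Girard}
J.-Y.~Girard.
\newblock Normal functors, power series and $\lambda$-calculus.
\newblock \emph{Annals of Pure and Applied Logic}, 37(2):129--177, 1988.

\bibitem{HK}
M.~Hopkins and D.~Kozen.
\newblock Parikh's theorem in commutative Kleene algebra.
\newblock In \emph{LICS 1999}. IEEE, 1999.

\bibitem{LMMP}
J.~Laird, G.~Manzonetto, G.~McCusker, and M.~Pagani.
\newblock Weighted relational models of typed lambda-calculi.
\newblock In \emph{LICS 2013}. IEEE, 2013.

\bibitem{Manzonetto}
G.~Manzonetto.
\newblock What is a categorical model of the differential and the resource
$\lambda$-calculi?
\newblock arXiv:1011.2307, 2010.

\bibitem{PR}
M.~Pagani and S.~Ronchi Della Rocca.
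\newblock Solvability in resource lambda-calculus.
\newblock In \emph{FoSSaCS 2010}, LNCS 6014. Springer, 2010.

\end{thebibliography}

\end{document}
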